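\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,width={15cm},left=3cm,bottom=2.5cm,top=2.5cm,includeheadfoot]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\SP}{\mathbb{S}^{N}_+}
\newcommand{\RP}{\R^{N+1}_+}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\D}{\mathcal{D}^{s,2}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Local asymptotics for fractional elliptic equations]{A short proof of the local
asymptotics of solutions to fractional elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

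\begin{abstract}
Fall and Felli found the behavior at the origin of solutions to semilinear
fractional equations with a Hardy potential, using Almgren's monotonicity
formula and a blow-up analysis. We derive their asymptotics from one variation
of constants formula and a bound on the traces of explicit eigenfunctions. No
derivative of the lower order terms is needed to identify the profile.
Convergence in $C^{1,\alpha}$ is proved for $s>1/2$, and for $s\leq1/2$ under a
H\"older condition on the coefficients. An example shows that for $s\leq 1/2$ it
can fail under the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Fall and Felli
\cite[Theorem 1.1]{FF} on the behavior near $0$ of solutions to
\begin{equation}\label{eq:main}
\Ds u-\frac{\lambda}{|x|^{2s}}\,u=h(x)u+f(x,u)\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $0\in\Omega$, and
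\begin{align}
\label{eq:A1}&s\in(0,1),\quad a:=\frac{N-2s}2>0,\quad
\lambda<\Lambda_{N,s}:=2^{2s}\frac{\Gamma^2\big(\frac{N+2s}4\big)}{\Gamma^2\big(\frac{N-2s}4\big)},\\
\label{eq:A2}&h\in L^\infty_{\rm loc}(\Omega\setminus\{0\}),\quad
|h(x)|\leq C|x|^{-2s+\e}\ \text{ near $0$, for some }\e>0,\\
\label{eq:A3}&f\text{ is a Carath\'eodory function},\quad |f(x,\rho)|\leq C|\rho|^{p-1},
\quad 2<p\leq 2^*:=\tfrac{2N}{N-2s}.
\end{align}
Let $\D$ be the completion of $C_c^\infty(\R^N)$ for the scalar product
$(u,\varphi)_{\D}=\int|\xi|^{2s}\widehat u\,\overline{\widehat\varphi}\,d\xi$. A
solution of \eqref{eq:main} is a function $u\in\D$ such that
\[
(u,\varphi)_{\D}=\int_\Omega\big(\lambda|x|^{-2s}u+hu+f(x,u)\big)\varphi\,dx
\quad\text{for all }\varphi\in C^\infty_c(\Omega).
\]
The possible profiles come from an eigenvalue problem on the half-sphere
$\SP=\{\theta\in\mathbb S^N:\theta_1>0\}$, whose boundary is $\SN$. With
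$\kappa_s=\Gamma(1-s)/(2^{2s-1}\Gamma(s))$, it reads
\begin{equation}\label{eq:eig}
\begin{cases}
-\dive_{\mathbb S^N}(\theta_1^{1-2s}\nabla_{\mathbb S^N}\psi)=\mu\,\theta_1^{1-2s}\psi&\text{in }\SP,\\
-\lim_{\theta_1\to0^+}\theta_1^{1-2s}\nabla_{\mathbb S^N}\psi\cdot\mathbf e_1=\kappa_s\lambda\psi&\text{on }\SN .
\end{cases}
\end{equation}
Its eigenvalues form a sequence $-a^2<\mu_1(\lambda)\leq\mu_2(\lambda)\leq\cdots\to\infty$,
see Section \ref{sec:prel}.

To control gradients when $s\leq1/2$ we shall use a further condition: for some
$\omega\in(1-2s,1)$, all small $|x|$, all $|x'-x|\leq|x|/2$ and all $\rho\neq0$,
\begin{equation}\label{eq:Hol}
|x|^{2s}|h(x)-h(x')|+\frac{|f(x,\rho)-f(x',\rho)|}{|\rho|^{p-1}}
\leq C\Big(\frac{|x-x'|}{|x|}\Big)^{\omega},\qquad
|\partial_\rho f(x,\rho)|\leq C|\rho|^{p-2}.
\end{equation}
We write $C^\nu$ for $C^{0,\nu}$ if $0<\nu<1$, and for $C^{1,\nu-1}$ if $1<\nu<2$.

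\begin{Theorem}\label{t:main}
Assume \eqref{eq:A1}--\eqref{eq:A3} and let $u\not\equiv0$ solve \eqref{eq:main}.
Then \eqref{eq:eig} has an eigenvalue $\mu_{k_0}(\lambda)$ and a corresponding
eigenfunction $\psi$, with $\psi(0,\cdot)\not\equiv0$, such that, for
$\gamma=-a+\sqrt{a^2+\mu_{k_0}(\lambda)}$,
\begin{equation}\label{eq:lim}
\tau^{-\gamma}u(\tau x)\to|x|^\gamma\psi\Big(0,\frac x{|x|}\Big)\quad\text{as }\tau\to0^+
\end{equation}
in $C^\nu_{\rm loc}(\R^N\setminus\{0\})$ for every $\nu<2s$. If $s>1/2$, or if
$s\leq1/2$ and \eqref{eq:Hol} holds, then the convergence takes place in
$C^{1,\alpha}_{\rm loc}(\R^N\setminus\{0\})$, and hence in $C^{1,\alpha}(\SN)$,
for some $\alpha\in(0,1)$.
\end{Theorem}

Besides \eqref{eq:A1}--\eqref{eq:A3}, it is assumed in \cite{FF} that
$h\in C^1(\Omega\setminus\{0\})$, $f\in C^1(\Omega\times\R)$ and
\begin{equation}\label{eq:FF}
|x\cdot\nabla h|\leq C|x|^{-2s+\e}\ \text{ near }0,\qquad
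|\rho^2\partial_\rho f|+|x\cdot\nabla_xF|\leq C|\rho|^p,
\end{equation}
where $F(x,\rho)=\int_0^\rho f(x,r)\,dr$. Convergence in $C^{1,\alpha}$ is stated
there for all $s$. Thus for $s>1/2$ Theorem \ref{t:main} contains
\cite[Theorem 1.1]{FF}, and needs fewer hypotheses. For $s\leq1/2$ it gives the
same rate and profile, but it asks for \eqref{eq:Hol} to obtain convergence of the
gradients. Some such condition is unavoidable, because \eqref{eq:FF} controls only
radial derivatives in $x$.

\begin{Proposition}\label{p:counter}
Let $N\geq2$, $s\leq1/2$, $\lambda=0$, $f=0$, and let $\Omega$ be the unit ball.
There are a function $h\in C^\infty(\Omega\setminus\{0\})$, with $h$ and
$x\cdot\nabla h$ bounded, and a positive solution of \eqref{eq:main} for which
\eqref{eq:lim} does not hold in $C^{1,\alpha}_{\rm loc}(\Omega\setminus\{0\})$,
whatever the choice of $k_0$, $\psi$ and $\alpha>0$.
\end{Proposition}

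So the $C^{1,\alpha}$ assertion of \cite{FF} has to be corrected when $s\leq1/2$.
Condition \eqref{eq:Hol} holds if the radial derivatives in \eqref{eq:FF} are
replaced by full gradients, in the form $|x||\nabla h|\leq C|x|^{-2s}$ and
$|x||\nabla_xf|\leq C|\rho|^{p-1}$. The case $N=1$ is discussed in Remark
\ref{r:N1}.

Since the profile in \eqref{eq:lim} is not zero, the two unique continuation
theorems of \cite{FF} follow, again without differentiability assumptions.

\begin{Theorem}\label{t:ucp}
Assume \eqref{eq:A1}--\eqref{eq:A3} and let $u$ solve \eqref{eq:main}. If
$u(x)=o(|x|^n)$ as $x\to0$ for every $n\in\N$, or if $u$ vanishes on a subset of
$\Omega$ of positive measure, then $u\equiv0$ in $\R^N$.
\end{Theorem}

The proof in \cite{FF} adapts the methods of \cite{GL,FFT} to the
Caffarelli--Silvestre extension \cite{CS}. It goes through a Pohozaev identity,
the almost monotonicity of a frequency function, the classification of blow-up
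limits, and further arguments for the nondegeneracy and uniqueness of the limit.
The same scheme is followed in later work, such as \cite{FF2,DFV}. Unique
continuation has also been obtained from Carleman estimates. R\"uland \cite{Ru}
allows non-differentiable potentials if $s\geq1/4$; see also \cite{GR}. Recently
Prasad \cite{Pr} treated all $s\in(0,1)$ and all potentials in
$L^{N/2s}_{\rm loc}$, $N\geq3$, by means of the estimates of Jerison and Kenig
\cite{JK}. That class does not contain the Hardy potential, and the theorem of
\cite{Pr} does not describe the profile.

Our argument uses none of the steps of \cite{FF} just listed, and it quotes no
Carleman estimate. In the variable $y=-\log|z|$, the Fourier coefficients of the
extension of $u$ satisfy $-v_k''+\sigma_k^2v_k=g_k$, where
$\sigma_k^2=a^2+\mu_k$. Solving these equations shows that, for a given
$\beta>0$, the solution is a finite sum of modes $e^{-\sigma_ky}\psi_k$ with
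$\sigma_k<\beta$, plus a remainder decaying like $e^{-\beta y}$, provided the
datum $g$ decays at that rate. We use this formula twice. Letting
$\beta\to\infty$ shows that a nonzero solution cannot decay at every exponential
rate. Taking $\beta$ just above its decay rate then gives the leading term.

Several ingredients are borrowed. The cylinder is used in \cite{FeFe} for $s=1$,
and in \cite{Ru} for the extension. The kernels of Lemma \ref{l:rep} are those of
Koch and Tataru \cite{KT} and of \cite{Ru}. Finding a leading term by moving an
exponential weight is the method of Agmon and Nirenberg \cite{AN} and Kondrat'ev
\cite{Ko}; in \cite{FF}, variation of constants is applied to one eigenspace after
the blow-up. Discarding the low modes of a flat solution and absorbing the rest is
the strategy of \cite{JK,Pr}. What makes this absorption elementary for every $s$
is Lemma \ref{l:trace}: when $\lambda=0$, the squared traces of normalized
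eigenfunctions are $O(\sigma_k^{1-s})$, whereas the trace inequality used in
\cite{Ru} gives $O(\sigma_k^{2-2s})$. The bound is read off from the classical
orthogonal polynomials on the ball \cite[Section 5.2]{DX}.

\section{Preliminaries and notations}\label{sec:prel}

\noindent{\bf Notation.}
\begin{itemize}
\item[-] $\RP=\{z=(t,x):t>0,\ x\in\R^N\}$, $B_r^+=\{z\in\RP:|z|<r\}$,
$B_r'=\{x\in\R^N:|x|<r\}$.
\item[-] $H=L^2(\SP;\theta_1^{1-2s})$, and $V=H^1(\SP;\theta_1^{1-2s})$ is the
completion of $C^\infty(\overline{\SP})$ in the weighted $H^1$ norm. The space
$H^1(B_r^+;t^{1-2s})$ is defined in the same way.
\item[-] $2_*=\frac{2N}{N+2s}$ is the exponent conjugate to $2^*$.
\item[-] A function and its trace are denoted by the same letter.
\end{itemize}

We use the following standard facts. For $u\in\D$, the Sobolev inequality and the
Hardy inequality \cite{He} state that
\[
\|u\|_{L^{2^*}}\leq C\|u\|_{\D},\qquad \Lambda_{N,s}\int_{\R^N}|x|^{-2s}u^2\,dx\leq\|u\|_{\D}^2 .
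\]
Let $\mathcal D^{1,2}$ be the completion of $C_c^\infty(\overline{\RP})$ in the
norm $(\int t^{1-2s}|\nabla\phi|^2)^{1/2}$. By \cite{CS} (see also \cite{BCdP}),
every $\phi\in\mathcal D^{1,2}$ has a trace with
$\kappa_s\|\phi(0,\cdot)\|_{\D}^2\leq\int t^{1-2s}|\nabla\phi|^2$, and every
$u\in\D$ is the trace of a unique $\mathcal H(u)\in\mathcal D^{1,2}$ satisfying
\begin{equation}\label{eq:ext}
\int_{\RP}t^{1-2s}\nabla\mathcal H(u)\cdot\nabla\phi\,dz=\kappa_s(u,\phi(0,\cdot))_{\D}
\quad\text{for all }\phi\in\mathcal D^{1,2}.
\end{equation}
The function $\mathcal H(u)$ is real analytic in $\RP$, since it solves an
elliptic equation with analytic coefficients there.

The Riesz potential $I_{2s}G=c_{N,s}|x|^{2s-N}*G$ inverts $\Ds$ and is bounded
from $L^{2_*}$ to $\D$. If $G$ is supported in $B_1'$, then by
\cite[Propositions 2.8 and 2.9]{Si}
\begin{equation}\label{eq:riesz}
\|I_{2s}G\|_{C^\nu(\R^N)}\leq C\|G\|_{C^\omega(\R^N)}\quad\text{for }
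0\leq\omega<1,\quad 0<\nu<2s+\omega<2,\quad\nu\neq1,
\end{equation}
where $C^0$ stands for $L^\infty$.

\subsection{Separation of variables on the cylinder}
For $\psi,\phi\in V$ put
\[
Q_\lambda(\psi,\phi)=\int_{\SP}\theta_1^{1-2s}\big(\nabla\psi\cdot\nabla\phi+a^2\psi\phi\big)
-\kappa_s\lambda\int_{\SN}\psi\phi,\qquad Q_\lambda(\psi)=Q_\lambda(\psi,\psi).
\]
Problem \eqref{eq:eig} means that $Q_\lambda(\psi,\phi)=(a^2+\mu)(\psi,\phi)_H$
for all $\phi\in V$.

To a function $\phi$ on $\RP$ we associate
$\widetilde\phi(y,\theta)=e^{-ay}\phi(e^{-y}\theta)$ on $\R\times\SP$. A prime
will denote $\partial_y$. In polar coordinates,
\begin{equation}\label{eq:cyl}
\int_{\RP}t^{1-2s}|\nabla\phi|^2=\int_\R\big(\|\widetilde\phi'\|_H^2+Q_0(\widetilde\phi)\big)dy,
\qquad
\int_{\R^N}\frac{\phi^2}{|x|^{2s}}=\int_\R\int_{\SN}\widetilde\phi^{\,2}.
\end{equation}
Indeed, for $\phi\in C_c^\infty(\overline{\RP}\setminus\{0\})$ the cross term
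$2a(\widetilde\phi',\widetilde\phi)_H$ has integral zero. Such functions are dense
in $\mathcal D^{1,2}$, because cutting off at scale $r$ costs an energy
$O(r^{N-2s})$. As $\int t^{1-2s}|z|^{-2}\phi^2=\int_\R\|\widetilde\phi\|_H^2$, we
also see that $\mathcal D^{1,2}$ embeds in every $H^1(B_r^+;t^{1-2s})$.

Apply the Hardy and trace inequalities to $\widetilde\phi=\chi(y/n)\psi(\theta)$,
with $\chi\in C_c^\infty(\R)$, and let $n\to\infty$. As in \cite{FF}, this gives
\begin{equation}\label{eq:hardy}
\kappa_s\Lambda_{N,s}\int_{\SN}\psi^2\leq Q_0(\psi)\quad\text{for all }\psi\in V .
\end{equation}
Hence $Q_\lambda$ is a scalar product on $V$ equivalent to $Q_0$.

\subsection{Traces of eigenfunctions}

\begin{Lemma}\label{l:trace}
The space $H$ is the orthogonal sum of finite dimensional spaces
$\mathcal E_n\subset V$, $n\geq0$, such that
$Q_0(\psi,\phi)=(n+a)^2(\psi,\phi)_H$ for $\psi\in\mathcal E_n$ and $\phi\in V$.
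Each $\mathcal E_n$ has an orthonormal basis whose elements $\psi$ have pairwise
orthogonal traces in $L^2(\SN)$ and satisfy
\begin{equation}\label{eq:trace}
0<\|\psi\|^2_{L^2(\SN)}\leq C(N,s)\,(n+a)^{1-s}.
\end{equation}
\end{Lemma}

\begin{proof}
The map $x\mapsto(\sqrt{1-|x|^2},x)$ identifies $H$ with
$L^2(B_1';(1-|x|^2)^{-s}dx)$. Let $\mathcal P_n$ be the space of polynomials in
$x$ of degree at most $n$, with $\mathcal P_{-1}=\{0\}$, and let $\mathcal E_n$ be
the orthogonal complement of $\mathcal P_{n-1}$ in $\mathcal P_n$. Polynomials are
dense in $H$, so $H=\bigoplus_n\mathcal E_n$.

If $P(x)$ is homogeneous of degree $n$, then $\partial_tP=0$ and
$\dive(t^{1-2s}\nabla P)=t^{1-2s}\Delta P$. In polar coordinates this says that
$Q_0(P,\phi)=((n+a)^2P-\Delta P,\phi)_H$. Hence for each $P\in\mathcal P_n$ there
is $P^\flat\in\mathcal P_{n-1}$ with
\[
Q_0(P,\phi)=\big((n+a)^2P+P^\flat,\phi\big)_H\quad\text{for all }\phi\in V .
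\]
If $P\in\mathcal E_n$, the choice $\phi=P^\flat$ gives
$\|P^\flat\|_H^2=Q_0(P^\flat,P)$. This is zero by the same formula applied to
$P^\flat$. The first assertion follows.

The Jacobi polynomials $J_j=P_j^{(A,B)}$ are orthogonal on $(-1,1)$ for the weight
$(1-\xi)^A(1+\xi)^B$. By \cite[(4.1.1) and (4.3.3)]{Sz},
$J_j(1)=\frac{\Gamma(j+A+1)}{j!\,\Gamma(A+1)}$ and
\[
\int_{-1}^1J_j^2\,(1-\xi)^A(1+\xi)^B\,d\xi=
\frac{2^{A+B+1}}{2j+A+B+1}\,\frac{\Gamma(j+A+1)\,\Gamma(j+B+1)}{j!\,\Gamma(j+A+B+1)} .
\]
Let $Y$ run through an $L^2(\SN)$-orthonormal basis of homogeneous harmonic
polynomials, and let $\ell$ be the degree of $Y$ (for $N=1$, $\ell\in\{0,1\}$). Put
\[
P_{Y,j}(x)=Y(x)\,J_j(2|x|^2-1),\qquad A=-s,\quad B=\ell+\tfrac N2-1 .
\]
The substitution $\xi=2|x|^2-1$ shows that these polynomials are orthogonal in
$H$, and that $\|P_{Y,j}\|_H^2$ is $2^{-A-B-2}$ times the integral above. Those
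with $\ell+2j\leq n$ span $\mathcal P_n$, so those with $\ell+2j=n$ form a basis
of $\mathcal E_n$. Each $Y$ occurs at most once in this basis, so the traces
$J_j(1)Y$ are orthogonal. Since $A+B+1=\ell+a$,
\[
\frac{\|P_{Y,j}\|^2_{L^2(\SN)}}{\|P_{Y,j}\|_H^2}
=\frac{2(n+a)}{\Gamma(1-s)^2}\cdot\frac{\Gamma(j+1-s)}{j!}\cdot
\frac{\Gamma(j+\ell+a)}{\Gamma(j+\ell+a+s)} .
\]
The second factor is at most $\Gamma(1-s)$. The third is at most $C(n+a)^{-s}$,
because $j+\ell\geq n/2$.
\end{proof}

By Bessel's inequality, $Q_0(\phi)$ dominates the sum over $n$ of $(n+a)^2$ times
the squared norm of the component of $\phi$ in $\mathcal E_n$. So $V$ embeds
compactly in $H$. Consequently, for every $\lambda<\Lambda_{N,s}$, the space $H$
has an orthonormal basis of eigenfunctions $\psi_k$ of \eqref{eq:eig}, and
\[
\sigma_k:=\sqrt{a^2+\mu_k(\lambda)}>0,\qquad\sigma_k\to\infty,\qquad
Q_\lambda(\phi)=\sum_k\sigma_k^2(\phi,\psi_k)_H^2 .
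\]
Moreover, \emph{no eigenfunction has zero trace}. Such a function would also be an
eigenfunction for $\lambda=0$, so it would lie in some $\mathcal E_n$, where the
trace is injective by Lemma \ref{l:trace}.

\section{Regularity and decay estimates}\label{sec:reg}

The aim of this section is to show that the right hand side of \eqref{eq:main} is
an exponentially small perturbation on the cylinder, even when $p=2^*$. The tools
are two standard devices, a dyadic estimate of Riesz potentials and hole filling.

\begin{Lemma}\label{l:reg}
Let $W\in H^1(B_2^+;t^{1-2s})$ have norm $\|W\|$ and trace $U$. Let
$G\in L^{2_*}(B_1')$, and suppose that
\[
\int_{B_1^+}t^{1-2s}\nabla W\cdot\nabla\phi=\kappa_s\int_{B_1'}G\phi
\quad\text{for all }\phi\in C_c^\infty(B_1^+\cup B_1').
\]
\begin{enumerate}[\rm(i)]
\item For $\omega,\nu$ as in \eqref{eq:riesz},
$\|U\|_{C^\nu(B'_{1/2})}\leq C(\|W\|+\|G\|_{C^\omega(B_1')})$.
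\item If $|G|\leq L(|U|+|U|^{2^*-1})$ and $\|W\|\leq1/C_1$, then
$\|U\|_{L^\infty(B'_{1/2})}\leq C_1\|W\|$. Here $C_1\geq1$ depends only on
$N,s,L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $G$ by zero. By \eqref{eq:ext}, $W_0=W-\mathcal H(I_{2s}G)$ solves the same
problem with datum $0$, and so do its difference quotients in $x$ on smaller
half-balls. Repeated use of Caccioppoli's inequality bounds every $x$-derivative
of $W_0$ in $H^1(B^+_{7/8};t^{1-2s})$. Taking traces and using Sobolev embeddings,
we get
\begin{equation}\label{eq:split}
\|U-I_{2s}G\|_{C^2(B'_{3/4})}\leq C\big(\|W\|+\|G\|_{L^{2_*}}\big).
\end{equation}
Part (i) follows by applying \eqref{eq:riesz} to $\eta G$, where
$\eta\in C_c^\infty(B_1')$ equals $1$ on $B'_{3/4}$; the potential of $(1-\eta)G$
is smooth in $B'_{3/4}$.

For (ii), note that $\|U\|_{L^{2^*}(B_1')}\leq C\|W\|$ by the trace and Sobolev
inequalities. Since $(2^*-1)2_*=2^*$ and $\|W\|\leq1$, also
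$\|G\|_{L^{2_*}}\leq C\|W\|$. So \eqref{eq:split} gives
$|U|\leq C\|W\|+I_{2s}|G|$ in $B'_{3/4}$.

Fix a Lebesgue point $x_0\in B'_{1/2}$ of $|U|^{2^*}$. For $j\geq2$ let $D_j$ be
the ball of center $x_0$ and radius $2^{-j}$, and set
\[
M_j=|D_j|^{-1/2^*}\|U\|_{L^{2^*}(D_j)},\qquad
m_j=|D_j|^{-1/2_*}\|G\|_{L^{2_*}(D_j)}\leq L\big(M_j+M_j^{2^*-1}\big).
\]
To estimate $M_j$ for $j\geq3$, split $|G|$ into pieces. The piece in $D_{j-1}$
contributes at most $C2^{-2sj}m_{j-1}$, because $I_{2s}$ maps $L^{2_*}$ to
$L^{2^*}$. For $2\leq i\leq j-2$, the ring $D_i\setminus D_{i+1}$ is at distance
at least $2^{-i-2}$ from $D_j$, so it contributes at most
$C2^{i(N-2s)}\int_{D_i}|G|\leq C2^{-2si}m_i$. The piece outside $D_2$ contributes
at most $C\|W\|$. As $M_2\leq C\|W\|$, we obtain
\[
M_j\leq C_0\|W\|+C_0\sum_{2\leq i<j}2^{-2si}\big(M_i+M_i^{2^*-1}\big)\quad\text{for all }j\geq2,
\]
with $C_0\geq1$. Put $C_1=C_0\prod_{i\geq2}(1+2C_02^{-2si})<\infty$. If $M_i\leq1$
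for all $i<j$, the discrete Gronwall inequality gives $M_j\leq C_1\|W\|\leq1$. By
induction this bound holds for every $j$, and $M_j\to|U(x_0)|$.
\end{proof}

Let $u$ solve \eqref{eq:main}, and put
\[
w=\mathcal H(u),\qquad v=\widetilde w,\qquad
E(y)=\int_y^\infty\big(\|v'\|_H^2+Q_0(v)\big).
\]
By \eqref{eq:cyl}, $E(y)\to0$ as $y\to\infty$. By \eqref{eq:ext} and
\eqref{eq:cyl},
\begin{equation}\label{eq:weak}
\int\big((v',\phi')_H+Q_\lambda(v,\phi)\big)dy=\int\!\!\int_{\SN}g\,\phi
\end{equation}
for all smooth $\phi$ with compact support in $\{y>T\}$, if $T$ is large. The
datum is $g(y,\theta')=\kappa_se^{-(a+2s)y}(hu+f(\cdot,u))(e^{-y}\theta')$. Since
$ap\leq N$, assumptions \eqref{eq:A2} and \eqref{eq:A3} give
\begin{equation}\label{eq:g}
|g|\leq C\big(e^{-\e y}+|v|^{p-2}\big)|v|\quad\text{on }(T,\infty)\times\SN .
\end{equation}

\begin{Lemma}\label{l:decay}
There are $T,\delta,C>0$ such that, a.e.\ on $(T,\infty)\times\SN$,
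\begin{equation}\label{eq:decay}
|v|\leq C\,E(y-2)^{1/2}\qquad\text{and}\qquad|g|\leq Ce^{-\delta y}|v| .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\tau=e^{-Y}$ with $Y$ large, and let $W=\tau^aw(\tau\,\cdot)$, so that
$\widetilde W=v(Y+\cdot)$. On the half-balls of radius $1/2$ centered at points of
$\SN$, the $H^1$ norm of $W$ is at most $CE(Y-1)^{1/2}$. There $W$ solves the
problem of Lemma \ref{l:reg} with
\[
G=\lambda|x|^{-2s}U+\tau^{2s}h(\tau x)U+\tau^{a+2s}f(\tau x,\tau^{-a}U).
\]
Thus $|G|\leq C(|U|+\tau^{N-ap}|U|^{p-1})\leq L(|U|+|U|^{2^*-1})$, with $L$
independent of $Y$. Part (ii) of that lemma, translated and rescaled, gives
$|U|\leq CE(Y-1)^{1/2}$ on $\{7/8<|x|<9/8\}$. This proves the first estimate.

In particular $v\to0$ uniformly on $\SN$ as $y\to\infty$. By \eqref{eq:g} and
\eqref{eq:hardy}, after enlarging $T$ we have $|g|\leq|v|$ and
$\int_{\SN}|gv|\leq\frac12Q_\lambda(v)$ for $y>T$. By density, \eqref{eq:weak} now
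holds for all $\phi$ of finite energy that vanish for $y\leq T$. Take $\phi=\chi v$,
where $\chi(y)$ is $0$ for $y\leq Y$, is $1$ for $y\geq Y+1$, and is affine in
between. For $Y\geq T$ we get
\[
c\,E(Y+1)\leq\int_Y^{Y+1}|(v',v)_H|\,dy\leq C\big(E(Y)-E(Y+1)\big),
\]
with $c>0$. So $E(Y+1)\leq\frac C{C+c}E(Y)$, and $E$ decays exponentially. The
second estimate follows from the first and \eqref{eq:g}.
\end{proof}

\section{The expansion argument}\label{sec:exp}

Let $\Sigma=(0,\infty)\times\SN$. For $\beta\in\R$ we set
\[
\|g\|_\beta=\|e^{\beta y}g\|_{L^2(\Sigma)},\qquad
\|v\|_{X_\beta}^2=\int_0^\infty e^{2\beta y}\big(\|v'\|_H^2+Q_0(v)\big)dy,
\]
and we let $X_\beta$ be the space of functions $v:(0,\infty)\to V$ for which the
last norm is finite. By \eqref{eq:hardy}, $\|v\|_\beta\leq C\|v\|_{X_\beta}$ with
$C$ independent of $\beta$. Given $g\in L^2(\Sigma)$, we say that $v\in X_0$
\emph{solves $(P_{\lambda,g})$} if \eqref{eq:weak} holds for all $\phi\in X_0$ with
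$\phi(0)=0$. This section proves the following result.

\begin{Theorem}\label{t:exp}
Let $v\in X_0\setminus\{0\}$ solve $(P_{\lambda,g})$, where
$|g|\leq Ce^{-\delta y}|v|$ on $\Sigma$ for some $\delta>0$. Then there are an
index $k_0$, an eigenfunction $\psi$ associated with $\mu_{k_0}(\lambda)$, and
$\eta>0$ such that
\[
v-e^{-\sigma_{k_0}y}\psi\in X_{\sigma_{k_0}+\eta}.
\]
\end{Theorem}

We begin with the variation of constants formula. Put $v_k=(v,\psi_k)_H$ and
$g_k=\int_{\SN}g\psi_k$, and extend $g$ by zero to $y<0$. For $\beta\geq0$ and
$\sigma>0$, $\sigma\neq\beta$, let
\[
K_\sigma^\beta(y)=\frac{e^{-\sigma|y|}}{2\sigma}\quad\text{if }\sigma>\beta,\qquad
K_\sigma^\beta(y)=\frac{e^{-\sigma|y|}-e^{-\sigma y}}{2\sigma}\quad\text{if }\sigma<\beta .
\]
The sum $\sigma|K_\sigma^\beta|+|(K_\sigma^\beta)'|$ equals $e^{-\sigma|y|}$ in the
first case, and $e^{-\sigma y}\mathbf 1_{\{y<0\}}$ in the second. Therefore
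\begin{equation}\label{eq:K}
\int_\R e^{\beta y}\big(\sigma|K_\sigma^\beta|+|(K_\sigma^\beta)'|\big)dy\leq\frac2{|\sigma-\beta|}.
\end{equation}

\begin{Lemma}\label{l:rep}
Let $v\in X_0$ solve $(P_{\lambda,g})$. Let $\beta\geq0$ satisfy
$\|g\|_\beta<\infty$ and $d:=\min_k|\sigma_k-\beta|>0$. Then
\begin{equation}\label{eq:rep}
v=\sum_{\sigma_k<\beta}b_ke^{-\sigma_ky}\psi_k+R^\beta+Z^\beta,\qquad
Z^\beta=\sum_k(K^\beta_{\sigma_k}*g_k)\psi_k\in X_\beta,
\end{equation}
where $\|R^\beta\|_{X_\beta}^2\leq C(1+\beta/d)$ with $C$ independent of $\beta$, and
\begin{equation}\label{eq:b}
b_k=v_k(0)+\int_0^\infty\frac{\sinh(\sigma_ky)}{\sigma_k}\,g_k(y)\,dy .
\end{equation}
In particular, $v\in X_\beta$ if and only if $b_k=0$ whenever $\sigma_k<\beta$.
\end{Lemma}

\begin{proof}
The norm $\|v\|_{X_\beta}^2$ is comparable to
$\sum_k\int_0^\infty e^{2\beta y}(v_k'^2+\sigma_k^2v_k^2)$, uniformly in $\beta$.
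The functions $\psi_k/\sigma_k$ are orthonormal for $Q_\lambda$, so Bessel's
inequality and \eqref{eq:hardy} give $\sum_kg_k^2/\sigma_k^2\leq C\int_{\SN}g^2$.
By Young's inequality, \eqref{eq:K}, and the bound
$\sigma_k/|\sigma_k-\beta|\leq1+\beta/d$,
\[
\|Z^\beta\|_{X_\beta}^2\leq C\sum_k\frac1{(\sigma_k-\beta)^2}\int_0^\infty e^{2\beta y}g_k^2\,dy
\leq C(1+\beta/d)^2\|g\|_\beta^2<\infty .
\]
The same argument shows that $Z^0\in X_0$.

Testing with multiples of $\psi_k$ gives $-v_k''+\sigma_k^2v_k=g_k$ on
$(0,\infty)$. The function $K^0_{\sigma_k}*g_k$ solves the same equation, and both
are in $L^2(0,\infty)$. Hence
\[
v_k=c_ke^{-\sigma_ky}+K^0_{\sigma_k}*g_k,\qquad
c_k=v_k(0)-\frac1{2\sigma_k}\int_0^\infty e^{-\sigma_ky}g_k\,dy .
\]
The $c_k$ do not depend on $\beta$, and $\sum_k\sigma_kc_k^2<\infty$ because
$v-Z^0\in X_0$. For $\sigma_k<\beta$ we have
\[
K^0_{\sigma_k}*g_k=K^\beta_{\sigma_k}*g_k+\frac{e^{-\sigma_ky}}{2\sigma_k}\int_0^\infty e^{\sigma_k\xi}g_k(\xi)\,d\xi .
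\]
This yields \eqref{eq:rep} and \eqref{eq:b}, with
$R^\beta=\sum_{\sigma_k>\beta}c_ke^{-\sigma_ky}\psi_k$. Finally,
\[
\|R^\beta\|_{X_\beta}^2\leq C\sum_{\sigma_k>\beta}\frac{\sigma_k^2c_k^2}{\sigma_k-\beta}
\leq C(1+\beta/d)\sum_k\sigma_kc_k^2 .\qedhere
\]
\end{proof}

Next we exclude decay at every exponential rate.

\begin{Lemma}\label{l:finite}
Let $v$ solve $(P_{\lambda,g})$ with $|g|\leq C|v|$ on $\Sigma$. If $v\in X_\beta$
for all $\beta$, then $v=0$.
\end{Lemma}

\begin{proof}
Replacing $g$ by $g+\kappa_s\lambda v$, we may assume that $\lambda=0$. We use the
basis of Lemma \ref{l:trace}, for which the $\sigma_k$ take the values $n+a$. Let
$\beta\in a+\frac12+\N$, so that $d=\frac12$. Since
$\|g\|_\beta\leq C\|v\|_\beta<\infty$ and $v\in X_\beta$, Lemma \ref{l:rep} shows
that all the $b_k$ vanish and that $v=R^\beta+Z^\beta$. On $\Sigma$,
\[
Z^\beta=\sum_{n\geq0}K^\beta_{n+a}*S_ng,\qquad
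S_ng:=\sum_{\psi_k\in\mathcal E_n}g_k\,\psi_k|_{\SN}.
\]
The traces in the last sum are orthogonal. So, by \eqref{eq:trace}, $S_n$ has norm
at most $C(n+a)^{1-s}$ as an operator on $L^2(\SN)$. Young's inequality and
\eqref{eq:K} now give
\[
\|v\|_\beta\leq\|R^\beta\|_\beta+\|Z^\beta\|_\beta
\leq C\sqrt\beta+C\,\vartheta(\beta)\|v\|_\beta,\qquad
\vartheta(\beta):=\sum_{n\geq0}\frac{(n+a)^{-s}}{|n+a-\beta|},
\]
with $C$ independent of $\beta$. The terms with $n+a<\beta/2$ or $n+a>2\beta$ add
up to $O(\beta^{-s})$, and the others to $O(\beta^{-s}\log\beta)$. Hence
$\vartheta(\beta)\to0$, and $\|v\|_\beta\leq2C\sqrt\beta$ for all large $\beta$ in
our sequence. Letting $\beta\to\infty$ we find that $v=0$ on $\Sigma$. Then $g=0$,
so $v_k=b_ke^{-\sigma_ky}=0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
By Lemma \ref{l:finite}, $\beta_*=\sup\{\beta:v\in X_\beta\}$ is finite, and
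$\beta_*\geq0$. Choose $\beta\in(\beta_*,\beta_*+\delta)$ different from every
$\sigma_k$. Then $\|g\|_\beta\leq C\|v\|_{\beta-\delta}<\infty$, so Lemma
\ref{l:rep} applies. Since $v\notin X_\beta$, the finite sum in \eqref{eq:rep} is
not zero. Let $\sigma_{k_0}$ be the least exponent that occurs in it, and let
$\psi=\sum_{\sigma_k=\sigma_{k_0}}b_k\psi_k$. All the other terms of
\eqref{eq:rep} belong to $X_{\sigma_{k_0}+\eta}$ if $\eta>0$ is small.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:ucp}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $w,v,E,T$ be as in Section \ref{sec:reg}. Since $w$ is analytic and not
identically zero, it does not vanish identically on any half-ball. By Lemma
\ref{l:decay}, Theorem \ref{t:exp} applies to $v(T+\cdot)$. Writing
$\sigma=\sigma_{k_0}$ and multiplying $\psi$ by a constant, we obtain
\begin{equation}\label{eq:rem}
v=e^{-\sigma y}\psi+\varrho,\qquad
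\int_T^\infty e^{2(\sigma+\eta)y}\big(\|\varrho'\|_H^2+Q_0(\varrho)\big)dy<\infty .
\end{equation}
We saw in Section \ref{sec:prel} that $\psi(0,\cdot)\not\equiv0$.

Put $\gamma=\sigma-a$, $w_\tau=\tau^{-\gamma}w(\tau\,\cdot)$ and
$u_\tau=\tau^{-\gamma}u(\tau\,\cdot)$. If $\tau=e^{-Y}$, then
$\widetilde{w_\tau}=e^{-\sigma y}\psi+e^{\sigma Y}\varrho(Y+\cdot)$. By
\eqref{eq:rem}, $w_\tau\to|z|^\gamma\psi(z/|z|)$ in the weighted $H^1$ norm of every
half-annulus. Taking traces, \eqref{eq:lim} holds in
$L^2_{\rm loc}(\R^N\setminus\{0\})$. By the Arzel\`a--Ascoli theorem, it only
remains to bound $u_\tau$ in H\"older norms. All bounds below are uniform for small
$\tau$ on compact subsets of $\R^N\setminus\{0\}$.

By \eqref{eq:rem} we have $E(y)\leq Ce^{-2\sigma y}$. So \eqref{eq:decay} gives
$|u(x)|\leq C|x|^\gamma$ near $0$, and $u_\tau$ is bounded. Near each point of
$\R^N\setminus\{0\}$, the function $w_\tau$ solves the problem of Lemma
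\ref{l:reg} with datum
\[
G_\tau=\lambda|x|^{-2s}u_\tau+\tau^{2s}h(\tau x)u_\tau+\tau^{2s-\gamma}f(\tau x,\tau^\gamma u_\tau).
\]
The last term is at most $C\tau^{2s+(p-2)\gamma}|u_\tau|^{p-1}$, and
$2s+(p-2)\gamma>2s-(p-2)a\geq0$. Hence $G_\tau$ is bounded. By Lemma
\ref{l:reg}(i) with $\omega=0$, $u_\tau$ is bounded in $C^\nu$ for every $\nu<2s$.
This proves the first assertion, and the second one when $s>1/2$.

Now let $s\leq1/2$ and assume \eqref{eq:Hol}. As a function of $(x,u_\tau)$, the
datum $G_\tau$ is then $C^\omega$ in $x$ and Lipschitz in $u_\tau$, uniformly in
$\tau$. So if $u_\tau$ is bounded in $C^\nu$ with $0<\nu\leq\omega$, then so is
$G_\tau$, and Lemma \ref{l:reg}(i) bounds $u_\tau$ in $C^{\nu'}$ for all
$\nu'<\nu+2s$. After finitely many steps, $u_\tau$ is bounded in $C^{\nu'}$ for all
$\nu'<\omega+2s$. Since $\omega+2s>1$, the proof is complete.
\end{proof}

\begin{remark}
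Formula \eqref{eq:b} gives the components of $\psi$. Written in the variable
$r=e^{-y}$, it is the formula for the coefficients in \cite[Theorem 4.1]{FF}, with
$R=e^{-T}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:ucp}]
Suppose that $u\not\equiv0$. The limit in \eqref{eq:lim} is not zero, so $u$ is not
$o(|x|^n)$ when $n\geq\gamma$. If $u$ vanishes on a subset of $\Omega$ of positive
measure, let $x_0\in\Omega\setminus\{0\}$ be a density point of that set. Near
$x_0$ the potential $\lambda|x|^{-2s}+h$ is bounded, so Theorem \ref{t:main}
applies in a small ball centered at $x_0$, with $\lambda=0$ and $\e=2s$. By the
choice of $x_0$, the functions $\tau^{-\gamma}u(x_0+\tau x)$ tend to $0$ in measure
on bounded sets. This contradicts $\psi(0,\cdot)\not\equiv0$.
\end{proof}

\section{Proof of Proposition \ref{p:counter}}

Fix $\chi\in C_c^\infty((\frac14,1))$ with $\chi\geq0$ and $\chi(\frac12)=1$. Put
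\[
G(x)=\sum_{j\geq0}\chi(4^j|x|)\Big(1+\cos\frac{e^{j^2}x_1}{|x|}\Big),\qquad
u=I_{2s}G,\qquad h=\frac Gu .
\]
The terms of the sum have disjoint supports, and the cosines are homogeneous of
degree $0$. So $G$ is nonnegative, compactly supported and smooth away from $0$,
and both $G$ and $x\cdot\nabla G$ are bounded. It follows that $u\in\D$ is bounded,
continuous, positive, and smooth away from $0$. Differentiating
$u(\tau x)=\tau^{2s}I_{2s}[G(\tau\,\cdot)](x)$ at $\tau=1$, we see that
$x\cdot\nabla u=I_{2s}(2sG+x\cdot\nabla G)$ is bounded as well. Hence $h$ and
$x\cdot\nabla h$ are bounded in $\Omega$, and $\Ds u=hu$.

Suppose that \eqref{eq:lim} held in $C^{1,\alpha}_{\rm loc}(\Omega\setminus\{0\})$.
We may assume that $\alpha<2s$. As $\lambda=0$, we have $\gamma\geq0$. Thus
$u(\tau\,\cdot)$ is bounded in $C^{1,\alpha}(\{\frac14\leq|x|\leq\frac34\})$ as
$\tau\to0^+$, and also in $L^\infty(\R^N)$. By \cite[Proposition 2.6]{Si}, $\Ds$ is
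bounded from $C^{1,\alpha}(\R^N)$ to $C^{0,1+\alpha-2s}(\R^N)$, and here
$1+\alpha-2s\geq\alpha$. Using a cut-off function, we deduce that
$\Ds[u(\tau\,\cdot)]=\tau^{2s}G(\tau\,\cdot)$ is bounded in $C^{0,\alpha}$ on the
sphere $|x|=\frac12$. But for $\tau=4^{-j}$ this function equals
$4^{-2sj}(1+\cos(2e^{j^2}x_1))$ on that sphere. Since $N\geq2$, its
$C^{0,\alpha}$ seminorm is at least $c\,4^{-2sj}e^{\alpha j^2}$ for large $j$, and
this tends to infinity. \qed

\begin{remark}\label{r:N1}
The step of \cite{FF} that fails in this example is the uniform application of
\cite[Lemma 3.3(ii)]{FF} to the rescaled equations. The constant in that lemma
depends on the full $C^1$ norm of the datum.

When $N=1$ there are no angular derivatives, and \eqref{eq:FF} implies the bounds
in \eqref{eq:Hol} with $\omega=\frac12$. For $h$ this is immediate. For $f$, put
$d=|x-x'|/|x|$ and $k=|\rho|\sqrt d/2$, and write
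\[
f(x,\rho)=\frac{F(x,\rho+k)-F(x,\rho)}k+O(k|\rho|^{p-2}).
\]
Then $|f(x,\rho)-f(x',\rho)|\leq C(d|\rho|^p/k+k|\rho|^{p-2})\leq C\sqrt d\,|\rho|^{p-1}$.
So for $N=1$ Theorem \ref{t:main} contains \cite[Theorem 1.1]{FF} whenever
$s>1/4$, and for every $s$ when $f$ does not depend on $x$. If $N=1$, $s\leq1/4$
and $f$ violates \eqref{eq:Hol}, we obtain the profile and H\"older convergence,
but we neither prove nor disprove convergence in $C^{1,\alpha}$.
\end{remark}

\end{document}
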